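# The Shannon transmission capacity of Poisson ad hoc networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transmission capacity of an ad hoc network is the largest density of links it can support at a given rate and outage probability. It has been computed for particular codes and decoders. We prove converses for all codes and all decoders in the model of Weber, Andrews and Jindal, where transmitters form a Poisson process and each knows at most its own channel. The converses are tight in three regimes.

1. We find the maximal throughput per unit area exactly, for every outage level, fading law and form of local side information. With path loss exponent $\alpha$, link length $r$ and no fading, it is $(\alpha-2)/(2\pi r^2)$ nats per channel use.
2. At high rate, Gaussian codes with interference treated as noise are asymptotically optimal, including the leading constant.
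3. At fixed rate $R$ and outage $\epsilon\to0$, with known direct gains, the capacity is $\exp\big(-(1+o(1))\sqrt{(4R/\alpha)\log(1/\epsilon)}\big)$. The classical law is linear in $\epsilon$.

In particular, threshold scheduling with channel inversion and successive cancellation approaches the Shannon limit on throughput.

## 1. Introduction

Weber, Andrews and Jindal [1] asked how fading limits an uncoordinated wireless network, and how a transmitter should use knowledge of its own channel. Following [2], they declared a link successful when its signal-to-interference ratio exceeds a threshold. They found that fading hurts, that channel inversion hurts further, and that threshold scheduling helps.

This success criterion describes Gaussian codes with interference treated as noise. The underlying question is what the network can achieve with any code. The network is a Gaussian interference channel with infinitely many users, so superposition codes, lattice codes, bursty signalling and joint decoding must all be considered.

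### Previous results

- **Interference treated as noise.** The supportable density is asymptotically linear in the outage probability [1, 2]. Among power laws $W^{-s}$ in the direct gain $W$, the exponent $s=1/2$ optimizes an approximation to the outage probability [3].
- **Better decoders.** Blomer and Jindal [4] studied joint detection. Baccelli, El Gamal and Tse [5] found the capacity region for Gaussian point-to-point codes and, more generally, for "MAC-capacity-achieving" codes. They showed that optimal decoding lets the density grow linearly with bandwidth. They also noted that lattice codes beat their region on some channels, so it is not a converse for all codes.
- **Successive cancellation.** Zhang and Haenggi [6] showed that, as the rate per user tends to zero, the mean total rate decoded by successive cancellation at one receiver is at most $\alpha/2-1$.
- **Unrestricted codes.** Scaling laws [7] and cut-set bounds [8] allow cooperation between nodes. They do not determine the transmission capacity.

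To my knowledge, no matching converse for arbitrary codes was known in any regime of this model.

### What is new

We prove such converses in three regimes (Theorems 1–3), and a converse at every blocklength (Theorem 4). We also show that the constant $\alpha/2-1$ of [6] bounds every code and every decoder at every rate (Proposition 7).

The matching schemes use known components: Gaussian codes, local power control, and the decoders of [1, 5, 6]. The converses combine the scale invariance of the Poisson field with entropy power inequalities, notably the monotonicity of entropy due to Artstein, Ball, Barthe and Naor [9]. The first converse is similar in spirit to the area theorems of coding theory [11].

## 2. Model and results

Logarithms are natural. Fix $\alpha>2$ and put
$$a=\alpha/2,\qquad \delta=1/a .$$

**Network.** Transmitters form a Poisson process of density $\lambda$ in the plane, and each has its own receiver. The channel from a transmitter to another link's receiver at distance $d$ is $\sqrt\Psi\,d^{-\alpha/2}e^{\mathrm i\theta}$. The fades $\Psi$ are i.i.d. with $0<\mathbb E\Psi^\delta<\infty$, and the phases $\theta$ are independent and uniform. Channels are constant during a codeword. Receivers add white complex Gaussian noise.

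Each link has a direct power gain $W\in(0,\infty)$, and its transmitter has side information $S$. The pairs $(S,W)$ are i.i.d. with an arbitrary joint law, independent of the transmitter positions and cross fades. Thus $S=W$ is full knowledge of the direct gain, and a constant $S$ is no knowledge. Define the *link area*
$$V=\pi\,\mathbb E[\Psi^\delta]\,W^{-\delta}.$$
Without fading, a link of length $r$ has $V=\pi r^2$. The constants of [1] are $\kappa=\mathbb EV$ and $\kappa(t)=\mathbb E[V\mid W>t]$.

**Strategies.** In an $(n,R)$ *strategy*, every transmitter applies a common rule to its $S$ and its private randomness to choose a codebook $C$. A codebook is any list of $L=\lceil e^{nR}\rceil$ vectors in $\mathbb C^n$. Silence is the all-zero codebook. Messages are independent and uniform.

We take codebooks to have mean zero, since the mean is only a known offset. We assume that the average power $P(C)$ satisfies $\mathbb EP(C)^\delta<\infty$; otherwise the interference power is infinite almost surely. As in [1], there is no other power constraint. The converses therefore hold under any power constraint.

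**Capacity.** Each receiver knows all channels and all codebooks, and uses the optimal decoder. Given a tolerance $\eta>0$, a message is *decodable* if its error probability, conditional on the channels and codebooks, is at most $\eta$.

For $p\in(0,1)$, call $\lambda$ *achievable* if, for every $\eta>0$, there are $(n,R)$ strategies with arbitrarily large $n$ under which the typical link's message is decodable with probability at least $p$. Let $\lambda^*(R,p)$ be the supremum of the achievable densities.

The transmission capacity is $p\lambda^*$, and the throughput per unit area is $pR\lambda^*$. A scheme that activates a fraction $f$ of the links, with outage $\epsilon$ among them, has $p=f(1-\epsilon)$. Randomness shared by all nodes does not help, since one can fix its best value.

**Two constants.** Call a random variable $\tau\ge0$ *local* if it is generated from $S$ and private randomness. Let $(\zeta_i)$ be a unit-rate Poisson process on $(0,\infty)$, independent of $(V,\tau)$, and put $\xi=(\sum_i\zeta_i^{-a})^{\delta}$. Define
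$$A_0(p)=\inf\{\mathbb E\tau:\ \tau\text{ local},\ \mathbb P(V\le\tau)\ge p\},$$
$$A_\infty(p)=\inf\{\mathbb E\tau:\ \tau\text{ local},\ \mathbb P(\xi V\le\tau)\ge p\}.$$
Both are positive and finite on $(0,1)$. Mixing two choices of $\tau$ shows that they are convex, hence continuous. They are scalar optimization problems, which we evaluate in the main cases in Section 8.

**Theorem 1 (maximal throughput).** *For every $p\in(0,1)$,*
$$\sup_{R>0}R\,\lambda^*(R,p)=\lim_{R\to0}R\,\lambda^*(R,p)=\frac{\alpha/2-1}{A_0(p)}.$$
*The limit is approached by Gaussian codes of power proportional to $\tau^a$, with successive cancellation.*

**Theorem 2 (high rate).** *For every $p\in(0,1)$,*
$$\lim_{R\to\infty}e^{\delta R}\lambda^*(R,p)=\frac1{A_\infty(p)}.$$
*The limit is approached by Gaussian codes of power proportional to $\tau^a$, with interference treated as noise.*

**Theorem 3 (low outage).** *Fix $R>0$. As $\epsilon\to0$,*
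$$\log\frac1{\lambda^*(R,1-\epsilon)}\ \ge\ (1+o(1))\sqrt{\frac{4R}{\alpha}\log\frac1\epsilon}.$$
*Equality holds if some local $\tau$ with $\mathbb E\tau<\infty$ satisfies $\tau\ge V$ almost surely. This covers bounded $V$, and the case $S=W$ with $\kappa<\infty$.*

**Theorem 4 (every blocklength).** *Let $n\ge1$, and allow the codebook size to depend on $S$ and the private randomness. Let $I_0$ be the mutual information per channel use between the typical link's message and its received signal, given the realized channels and codebooks. Then*
$$\lambda\,\mathbb E[V I_0]\le\alpha/2-1 .$$

For example, without fading, Fano's inequality shows that every $(n,R)$ strategy with overall error probability $P_e$ satisfies
$$\lambda\pi r^2\Big[(1-P_e)R-\frac{\log2}{n}\Big]\le\frac\alpha2-1 .$$

## 3. Preliminaries

Besides basic information inequalities, we use two standard results.

- **Mecke's formula** [12]. For a Poisson process $\Phi$ of intensity $\mu$ and $f\ge0$, $\ \mathbb E\sum_{x\in\Phi}f(x,\Phi-x)=\int\mathbb Ef(x,\Phi)\,\mu(dx)$.
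- **The entropy power inequality** [13]. The entropy power $\mathcal N(Y)=e^{h(Y)/n}/(\pi e)$ is superadditive over independent summands in $\mathbb C^n$ that have densities and finite variance.

### 3.1 Reduction to the half-line

Place the typical receiver at the origin. To an interferer with power gain $g$, assign the coordinate $u=\pi\mathbb E[\Psi^\delta]g^{-\delta}$. By the mapping theorem these coordinates form a Poisson process of rate $\lambda$ on $(0,\infty)$; compare [6]. Let $\Phi$ be this process, with each point marked by its phase and codebook.

A *configuration* $\varphi$ is a countable family of points $(u_i,\theta_i,C_i)$ with $Q(\varphi)=\sum_iu_i^{-a}P(C_i)<\infty$. For $s>0$ put
$$N(\varphi,s)=\sum_i u_i^{-a/2}e^{\mathrm i\theta_i}X_i+\sqrt s\,Z,\qquad H(\varphi,s)=\log\mathcal N\big(N(\varphi,s)\big).$$
Here the $X_i$ are independent uniform codewords from the $C_i$, and $Z\sim\mathcal{CN}(0,I_n)$. The series converges in $L^2$. **Entropies are always computed with the configuration fixed.** We omit $s$ when $s=1$.

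After rescaling all codebooks by a constant and removing the direct phase, the typical receiver observes
$$V^{-a/2}X+N(\Phi).$$
Its own transmitter is thus an extra point $(V,0,C)$, independent of $\Phi$.

Adding an independent summand cannot decrease entropy, so $H$ is nondecreasing in $\varphi$ and in $s$. The Gaussian maximum entropy bound and data processing give
$$\log s\le H(\varphi,s)\le\log(s+Q(\varphi)),\qquad H(\varphi+\varphi',s)-H(\varphi,s)\le\log\Big(1+\frac{Q(\varphi')}s\Big).\tag{1}$$
Since $Q(\Phi)$ is a one-sided $\delta$-stable variable (or zero), $H(\Phi,s)$ is integrable.

Let $b\varphi$ be $\varphi$ with every coordinate $u_i$ multiplied by $b>0$. Then
$$H(b\varphi,s)=H(\varphi,b^as)-a\log b.\tag{2}$$
For $b\in(0,1)$, let $\varphi_b$ be the random configuration that keeps each point of $\varphi$ independently with probability $b$. The scale invariance we use is
$$b\,\Phi_b\overset d=\Phi.\tag{3}$$

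For a point $x=(u,\theta,C)$, the mutual information per channel use between its message and $N(\varphi+x)$ is
$$I(x,\varphi)=H(\varphi+x)-H(\varphi).$$
Say that $x$ is *decodable in* $\varphi$ if its message is decodable from $N(\varphi+x)$. Fano's inequality then gives
$$I(x,\varphi)\ge R':=(1-\eta)R-\frac{\log2}n.\tag{4}$$
In each converse we let $\eta\to0$ and $n\to\infty$, so that $R'\to R$.

For a fixed codebook $C$, define
$$q(u,C)=\mathbb P\big((u,\theta,C)\text{ is decodable in }\Phi\big),\qquad \iota(u,C)=\mathbb E\,I\big((u,\theta,C),\Phi\big).$$
By rotation invariance, neither depends on $\theta$. The typical link succeeds with probability $\mathbb Eq(V,C)$.

**Lemma 5.** *The functions $q(u,C)$ and $\iota(u,C)$ are nonincreasing in $u$.*

*Proof.* Let $b\in(0,1)$. The observation $u^{-a/2}X+N(\Phi)$ is obtained from $u^{-a/2}X+N(\Phi_b,b^a)$ by adding independent noise. Multiplying the latter by $b^{-a/2}$ gives $(bu)^{-a/2}X+N(b\Phi_b)$. Now apply (3). ∎

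### 3.2 Entropy under thinning

The next lemma is a form of the inequalities of [9, 10]. We include the proof of Madiman and Barron [10], adapted to our setting.

**Lemma 6.** *For every configuration $\varphi$ and rational $b\in(0,1)$,*
$$H(\varphi)\ge\mathbb E\,H(\varphi_b,b)+\log(1/b).$$

*Proof.* By (1) we may assume that $\varphi$ is finite. Write $b=k/l$ and split $\sqrt sZ$ into $l$ i.i.d. Gaussian summands. Then $Y=N(\varphi,s)$ is a finite sum of independent terms.

Choose a random set $A$ of these terms by keeping each signal independently with probability $b$, together with a uniform $k$-subset of the noise terms. Let $w_A$ be the probability of $A$. Every term belongs to $A$ with probability $b$.

Let $Y_A$ be the sum over $A$. Let $f_A$ be its score, that is, the gradient of its log-density evaluated at $Y_A$. Its Fisher information is $J(Y_A)=\|f_A\|^2$, with the norm taken in $L^2$. The score of $Y$ equals $\mathbb E[f_A\mid Y]$ for every $A$, so $J(Y)\le\|\sum_Aw_Af_A\|^2$.

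Scores have mean zero. Write the orthogonal Hoeffding decomposition as $f_A=\sum_{\emptyset\ne F\subset A}f_{A,F}$. By Cauchy–Schwarz,
$$J(Y)\le\sum_{F\neq\emptyset}\Big\|\sum_{A\supset F}w_Af_{A,F}\Big\|^2\le\sum_{F\ne\emptyset} b\sum_{A\supset F}w_A\|f_{A,F}\|^2=b\sum_Aw_AJ(Y_A).$$

De Bruijn's identity, $\frac d{ds}h(Y)=J(Y)/4$, now shows that $H(\varphi,s)-\mathbb EH(\varphi_b,bs)$ is nonincreasing in $s$. By (1), it tends to $\log(1/b)$ as $s\to\infty$. ∎

### 3.3 Gaussian schemes

Given a local $\tau$ with $0<\mathbb E\tau<\infty$ and a constant $P_0$, each transmitter draws an i.i.d. $\mathcal{CN}(0,P_0\tau^a)$ codebook. Centering these codebooks does not change any error probability.

Divide all received powers by $P_0$. The noise power becomes $1/P_0$, and interferer $i$ has power $z_i^{-a}$, where $z_i=u_i/\tau_i$. The finite $z_i$ form a Poisson process of rate
$$\nu=\lambda\,\mathbb E\tau .$$
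The desired transmitter has $z_0=V/\tau$.

Write $g(A)$ for the total received power of a set $A$ of users. By the Gaussian multiple-access coding theorem [13], a finite set $F$ can be decoded, with the other users treated as noise, if
$$|A|R<\log\Big(1+\frac{g(A)}{1/P_0+g(F^c)}\Big)\quad\text{for all nonempty }A\subset F.\tag{5}$$
Likewise, successive cancellation works if the signal-to-interference-plus-noise ratio (SINR) exceeds $e^R-1$ at each of finitely many stages.

In both cases the error probability, averaged over codebooks, tends to zero as $n\to\infty$. By Markov's inequality, $\lambda$ is achievable whenever one of these conditions recovers the desired message with probability greater than $p$.

## 4. Maximal throughput: proof of Theorem 1

We first bound the total rate of all the messages that one receiver can decode.

**Proposition 7.** *Fix any $(n,R)$ strategy, and let $\mathcal D$ be the set of points of $\Phi$ whose messages are decodable from $N(\Phi)$. For every rational $b$ with $0<b<R'/R$,*
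$$(R'-bR)\,\mathbb E|\mathcal D|\le(a-1)\log(1/b).$$
*Hence $R\,\mathbb E|\mathcal D|\le a-1+o(1)$ as $\eta\to0$ and $n\to\infty$, uniformly over strategies and densities.*

The idea is to compute in two ways the entropy lost by thinning. Scale invariance caps the loss at $a\log(1/b)$. The undecoded users account for at least $\log(1/b)$ of it, which leaves $(a-1)\log(1/b)$ for the decoded ones.

*Proof.* By (2), (3) and $b^a\le b$,
$$\mathbb EH(\Phi)=\mathbb EH(\Phi_b,b^a)+a\log(1/b)\le\mathbb EH(\Phi_b,b)+a\log(1/b).\tag{6}$$

Now fix $\Phi$. Let $D$ be the finite set of points of $\mathcal D$ with $u\le K$, and let $m_D$ be their messages. Put $R_n=(\log L)/n\ge R$. We apply the identity $h(Y)=I(m_D;Y)+h(Y\mid m_D)$ twice.

For $Y=N(\Phi)$, independence of the messages gives $I(m_D;Y)\ge\sum_{i\in D}I(m_i;Y)$. By Fano's inequality,
$$H(\Phi)\ge|D|\Big((1-\eta)R_n-\frac{\log2}n\Big)+H(\Phi\setminus D).$$
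For $Y=N(\Phi_b,b)$, each retained message contributes at most its entropy, so
$$H(\Phi_b,b)\le|D\cap\Phi_b|\,R_n+H\big((\Phi\setminus D)_b,b\big).$$

The set $D$ does not depend on the thinning. Subtract the two inequalities, average over the thinning, and apply Lemma 6 to $\Phi\setminus D$. Since $1-\eta-b>0$, this gives
$$H(\Phi)-\mathbb E[H(\Phi_b,b)\mid\Phi]\ge|D|(R'-bR)+\log(1/b).$$
Take expectations, compare with (6), and let $K\to\infty$. For the last assertion, let $R'\to R$ and then $b\uparrow1$. ∎

**Converse.** Take a strategy with $\mathbb Eq(V,C)\ge p$. Let $U$ be an independent uniform variable on $(0,1)$, and set
$$\tau=\sup\big(\{0\}\cup\{u:q(u,C)>U\}\big).$$
This variable is local. Since $q(V,C)>U$ implies $V\le\tau$, we have $\mathbb P(V\le\tau)\ge p$.

By Lemma 5, $\tau>u$ implies $q(u,C)>U$. Together with Mecke's formula, this gives
$$\lambda A_0(p)\le\lambda\,\mathbb E\tau\le\lambda\int_0^\infty\mathbb Eq(u,C)\,du=\mathbb E|\mathcal D|.$$
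By Proposition 7, $R\lambda^*(R,p)\le(a-1)/A_0(p)$ for every $R$.

**Achievability.** Fix $\gamma\in(0,1)$. By continuity of $A_0$, there is a local $\tau$ with $\mathbb P(V\le\tau)>p$ and $\mathbb E\tau\le(1+\gamma)A_0(p)$. Use the Gaussian scheme with $P_0=1$, at the density for which
$$\nu=(1-\gamma)(a-1)/R.$$
The receiver successively decodes all users with $z\le1$, in increasing order of $z$. These include the desired user whenever $V\le\tau$.

Let $M(y)$ count all users with $z\le y$. As $R\to0$ we have $\nu\to\infty$, and the strong law for the Poisson process gives
$$\Delta:=\sup_{y\ge0}\frac{|M(y)-\nu y|}{\nu(1+y)}\to0\quad\text{in probability.}$$
When a user at $z\le1$ is decoded, the reciprocal of its SINR is
$$z^a+\int_z^\infty\big(M(y)-M(z)\big)\,az^ay^{-a-1}\,dy\ \le\ 1+\frac{\nu}{a-1}+\Big(3+\frac a{a-1}\Big)\Delta\nu .$$
With probability tending to one, every stage therefore has SINR at least $(1-o(1))R/(1-\gamma)$, which exceeds $e^R-1$. So for small $R$,
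$$R\lambda^*(R,p)\ge\frac{1-\gamma}{1+\gamma}\cdot\frac{a-1}{A_0(p)}.$$
Let $\gamma\to0$. ∎

## 5. High rate: proof of Theorem 2

**Achievability.** Take a local $\tau$ of finite mean with $\mathbb P(\xi V\le\tau)>p$. In the Gaussian scheme the interference power has the law of $(\nu\xi)^a$. Suppose $\nu^a(e^R-1)<1$. Then, for large $P_0$, the SINR exceeds $e^R-1$ with probability greater than $p$. By continuity of $A_\infty$,
$$\lambda^*(R,p)\ge\frac{(e^R-1)^{-\delta}}{A_\infty(p)}\qquad\text{for all }R>0.\tag{7}$$

**Converse.** We would like to apply the entropy power inequality to the interferers, but their signals are discrete. We therefore smooth each interferer with independent copies of the entire network. At low density, all these copies fit inside a slightly denser network.

Fix $\gamma\in(0,p/5)$, an integer $k\ge1/\gamma$, and $K$ with $\mathbb P(V>K)\le\gamma$. Put $\xi_m=(\sum_{\zeta_i\le m}\zeta_i^{-a})^\delta$, and choose $m$ so that
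$$\mathbb P\big(\xi>(1+\gamma)\xi_m\big)\le\gamma .$$
Write $T(\varphi)=e^{\delta H(\varphi)}$. Take any strategy with success probability at least $p$.

*Step 1: an effective power for each codebook.* A transmitter with data $(S,C)$ can simulate $k$ independent *trials* $(V_j,\Phi^j)$. Here $V_j$ has the conditional law of $V$ given $S$, and $\Phi^j$ is an independent copy of $\Phi$. Define
$$G_j=V_j\,T(\Phi^j)\,\mathbf 1\{V_j\le K,\ (V_j,0,C)\text{ is decodable in }\Phi^j\},\qquad G=\max_{1\le j\le k}G_j .$$
Define $G_0$ in the same way from the actual pair $(V,\Phi)$. Given $(S,C)$, the variables $G_0,\dots,G_k$ are i.i.d., so $\mathbb P(G_0>G)\le1/(k+1)\le\gamma$.

Choose a constant $t$ with $\mathbb P(G>t)\le\gamma\le\mathbb P(G\ge t)$, and put $\tau=\min(G,t)$. Then $\tau$ is local, $(V,\tau)$ is independent of $\Phi$, and
$$\mathbb P\big(V\,T(\Phi)\le\tau\big)\ge p-3\gamma,\qquad \tau\le t\le\frac{\mathbb E\tau}\gamma.\tag{8}$$
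In particular, $0<\mathbb E\tau<\infty$.

Fix $C$ and the trials, and suppose $\tau>0$. For a maximizing index $j$, (4) gives
$$\mathcal N\big(X+V_j^{a/2}N(\Phi^j)\big)\ge e^{R'}G_j^a .$$
Adding the independent signals of the other trials can only increase entropy. Therefore
$$\mathcal N\Big(X+\sum_{j:V_j\le K}V_j^{a/2}N(\Phi^j)\Big)\ge e^{R'}\tau^a.\tag{9}$$

*Step 2: the entropy of the smoothed network.* Give each point $i$ of $\Phi$ its own independent trials $(V_{ij},\Phi^{ij})$, and let $\tau_i$ be the resulting value. Put $\nu=\lambda\mathbb E\tau$. The numbers $\zeta_i=\nu u_i/\tau_i$, for $\tau_i>0$, form a unit-rate Poisson process. Define $\xi$ and $\xi_m$ from this process.

By (8), $\zeta_i\le m$ implies $u_i\le m/(\gamma\lambda)$. Let
$$\mathcal I=\{(i,j):u_i\le m/(\gamma\lambda),\ V_{ij}\le K\}.$$
This finite index set does not depend on the configurations $\Phi^{ij}$. Using independent messages and noises in all terms, form
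$$\widetilde N=N(\Phi)+\sum_{(i,j)\in\mathcal I}e^{\mathrm i\theta_i}(V_{ij}/u_i)^{a/2}N(\Phi^{ij}).$$

Fix all configurations and all $V_{ij}$. For each $i$ with $\zeta_i\le m$, group $X_i$ with its own trial signals, and discard all other terms. The groups are independent. The entropy power inequality and (9) give
$$\mathcal N(\widetilde N)\ge e^{R'}\sum_{\zeta_i\le m}(\tau_i/u_i)^a=e^{R'}(\nu\xi_m)^a.\tag{10}$$

*Step 3: absorbing the added signals.* We can write $\widetilde N=N(\Phi+\Phi',s)$. Here $\Phi'$ is the superposition of the configurations $(u_i/V_{ij})\Phi^{ij}$, with phases rotated by $\theta_i$, and
$$s=1+\sum_{\mathcal I}(V_{ij}/u_i)^a .$$
Given $\Phi$ and the $V_{ij}$, the process $\Phi'$ is Poisson with the original mark law and rate $\lambda\omega$, where
$$\omega=\sum_{\mathcal I}\frac{V_{ij}}{u_i}\le kK\lambda\sum_{\lambda u_i\le m/\gamma}\frac1{\lambda u_i}.$$
The last sum is finite almost surely, and its law depends only on $m/\gamma$. Hence there is $\lambda_0>0$, independent of $R$ and of the strategy, such that $\mathbb P(\omega>\gamma)\le\gamma$ whenever $\lambda\le\lambda_0$. By Theorem 1, every achievable density is at most $\lambda_0$ once $R$ is large. Assume this from now on.

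If $\omega\le\gamma$, form $\Phi''$ by adding to $\Phi'$ an independent marked Poisson process of rate $\lambda(\gamma-\omega)$. Otherwise, let $\Phi''$ be a fresh marked process of rate $\lambda\gamma$. In both cases the conditional law of $\Phi''$, given $\Phi$ and the $V_{ij}$, is Poisson of rate $\lambda\gamma$. Thus
$$\Phi^\circ:=(1+\gamma)(\Phi+\Phi'')\overset d=\Phi .$$

On the event $\omega\le\gamma$, we have $\Phi'\subset\Phi''$ and $s\le1+\gamma\le(1+\gamma)^a$. By (2) and monotonicity,
$$e^{H(\Phi^\circ)}\ge(1+\gamma)^{-a}\mathcal N(\widetilde N).$$
Combine this with (10) and the choice of $m$. With probability at least $1-2\gamma$,
$$T(\Phi^\circ)\ge(1+\gamma)^{-2}e^{\delta R'}\nu\,\xi.\tag{11}$$

*Step 4: conclusion.* The pair $(\Phi^\circ,\xi)$ is independent of the typical link's $(V,\tau)$. So (8) holds with $\Phi^\circ$ in place of $\Phi$. By (11), the local variable
$$\tau'=(1+\gamma)^2e^{-\delta R'}\tau/\nu$$
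satisfies $\mathbb P(\xi V\le\tau')\ge p-5\gamma$. Therefore
$$A_\infty(p-5\gamma)\le\mathbb E\tau'=(1+\gamma)^2e^{-\delta R'}/\lambda .$$
Letting $R'\to R$ shows that, for all large $R$,
$$e^{\delta R}\lambda^*(R,p)\le\frac{(1+\gamma)^2}{A_\infty(p-5\gamma)}.$$
Let $R\to\infty$ and then $\gamma\to0$. ∎

## 6. Low outage: proof of Theorem 3

Both halves of the proof identify the same cause of outage: a chain of interferers whose received powers decrease geometrically, by about $e^{-R}$ per step.

### 6.1 Converse

Fix a strategy and $c>0$. Let $\Lambda_v$ be a Poisson process of intensity $c\,du/u$ on $(v,\infty)$, with the same marks as $\Phi$. It is dominated by a homogeneous process, so $\mathbb EH(\Lambda_v)$ is finite. Put
$$F(v)=\mathbb E\,I\big((v,0,C),\Lambda_v\big),$$
where $C$ is an independent codebook drawn from the strategy.

**Lemma 8.** *For every strategy and every $v>0$, $F(v)\le a/c$.*

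*Proof.* Let $b\in(0,1)$. Since $b\Lambda_v\overset d=\Lambda_{bv}$, (2) gives
$$\mathbb EH(\Lambda_{bv})=\mathbb EH(\Lambda_v,b^a)+a\log(1/b)\le\mathbb EH(\Lambda_v)+a\log(1/b).$$
By the same scaling, for $u<v$ the channel defining $F(u)$ is the channel defining $F(v)$ with less Gaussian noise. So $F(u)\ge F(v)$.

Now add the points in $(bv,v]$ one at a time, in decreasing order of $u$. Mecke's formula gives
$$\mathbb EH(\Lambda_{bv})-\mathbb EH(\Lambda_v)=\int_{bv}^vF(u)\frac{c\,du}u\ge cF(v)\log(1/b).$$
Compare the two displays. ∎

Fix $c>a/R$. Choose $\gamma>0$ with $a/(cR)<1-3\gamma$, and $v>0$ with $\mathbb P(V<v)\le\gamma$. Take a strategy with success probability at least $1-\epsilon$, with $R'$ close enough to $R$ that $0<a/(cR')\le1-3\gamma$. Consider the event
$$E=\{V\ge v,\ (v,0,C)\text{ is not decodable in }\Phi\}.$$
By Lemma 5, $\mathbb P(E)\le\epsilon$.

Let $\widetilde{\mathbb P}$ be the law obtained by changing the intensity of $\Phi$ on $(v,\infty)$ to $\max(\lambda,c/u)$. Under this law, $\Phi$ contains a copy of $\Lambda_v$. By Lemma 8, (4) and Markov's inequality, the point $(v,0,C)$ is then decodable with probability at most $1-3\gamma$. Thus $\widetilde{\mathbb P}(E)\ge2\gamma$.

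The two intensities differ only on $(v,c/\lambda)$. The Poisson likelihood ratio therefore satisfies
$$\log\frac{d\widetilde{\mathbb P}}{d\mathbb P}\le\sum_{v<u_i<c/\lambda}\log\frac c{\lambda u_i}.$$
Put $\ell=\max\{0,\log(c/(\lambda v))\}$. Under $\widetilde{\mathbb P}$, the sum has mean $c\ell^2/2$ and variance $c\ell^3/3$. By Chebyshev's inequality, it exceeds its mean by more than $\sqrt{c\ell^3/(3\gamma)}$ with probability at most $\gamma$. Hence
$$\epsilon\ge\mathbb P(E)\ge\gamma\exp\Big(-\frac{c\ell^2}2-\sqrt{\frac{c\ell^3}{3\gamma}}\Big).$$

The constants $c,\gamma,v$ do not depend on $\epsilon$ or on the strategy. So every achievable $\lambda$ satisfies
$$\log(1/\lambda)\ge(1-o(1))\sqrt{(2/c)\log(1/\epsilon)}.$$
Let $c\downarrow a/R$, so that $2/c\to4R/\alpha$. ∎

### 6.2 Achievability

Use the Gaussian scheme with the given $\tau\ge V$ and with $P_0=\nu^{-a}$. By Lemma 5 we may replace $V$ by $\tau$, so the desired user has $z_0=1$. Fix $R_1>R$ and put $\ell=\log(1/\nu)$, which will be large.

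List the received powers of all users, including the desired one, as $g_1\ge g_2\ge\cdots$. For $j\ge0$ put
$$B_j=\nu^a+\sum_{i>j}g_i .$$
Choose $k\ge0$ to minimize $kR_1+\log B_k$. A minimizer exists because $B_j\ge\nu^a$. For every nonempty $A\subset\{1,\dots,k\}$,
$$\log\Big(1+\frac{g(A)}{B_k}\Big)\ge\log\frac{B_{k-|A|}}{B_k}\ge|A|R_1 .$$
By (5), the first $k$ users can be decoded.

Suppose that the desired user is not among them. Then $B_k\ge1$, so by minimality $jR_1+\log B_j\ge0$ for every $j$. Let $M(x)$ count the interferers with $z_i\le x$. Taking $j=M(x)+1$ gives
$$(M(x)+1)R_1\ge-\log\Big(\nu^a+\sum_{z_i>x}z_i^{-a}\Big)\qquad\text{for all }x\ge1.\tag{12}$$
It remains to bound the probability of (12).

The count $M(2^j/\nu)$ is Poisson with mean $2^j$. Chernoff's bound gives
$$\mathbb P\big(M(2^j/\nu)>\ell^32^{j-1}\big)\le e^{-2^j(\ell^3/2-2)}.$$
Summing over $j\ge0$ shows that, outside an event of probability $O(e^{-\ell^3/2})$,
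$$M(y)\le\ell^3\max(1,\nu y)\quad\text{for all }y.\tag{13}$$

Assume (12) and (13), and let $1\le x\le1/\nu$. Then $M(y)\le\ell^3y/x$ for all $y\ge x$, so
$$\nu^a+\sum_{z_i>x}z_i^{-a}\le x^{-a}+\int_x^\infty M(y)\,ay^{-a-1}dy\le x^{-a}\Big(1+\frac{a\ell^3}{a-1}\Big).$$
By (12), $M(x)\ge(a/R_1)\log x-O(\log\ell)$. Integrating gives
$$\Sigma:=\int_1^{1/\nu}M(x)\frac{dx}x\ge\frac{a\ell^2}{2R_1}-O(\ell\log\ell).$$

On the other hand,
$$\Sigma=\sum_{z_i\le1/\nu}\log\frac1{\nu\max(z_i,1)},$$
so the exponential formula for Poisson processes gives
$$\mathbb Ee^\Sigma=\exp\int_0^{1/\nu}\Big(\frac1{\max(z,1)}-\nu\Big)dz=e^\ell .$$
By Markov's inequality, the outage probability is at most
$$\exp\Big(-\frac{a\ell^2}{2R_1}+O(\ell\log\ell)\Big).$$
For any fixed $\gamma>0$ and small $\epsilon$, this is less than $\epsilon$ when $\ell=(1+\gamma)\sqrt{(2R_1/a)\log(1/\epsilon)}$. Since $\lambda=e^{-\ell}/\mathbb E\tau$, letting $\gamma\downarrow0$ and $R_1\downarrow R$ completes the proof. ∎

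## 7. Every blocklength: proof of Theorem 4

Lemmas 5 and 6 do not use the codebook size. Mark each interferer also with its own link area $V_i$, and put $t_i=V_i\mathbf 1\{V_i\le K\}$. Let $\Phi[y]$ consist of the points with $u_i>yt_i$.

For rational $b\in(0,1)$, the configuration $b\,(\Phi[1])_b$ has the law of $\Phi[b]$. By (2), monotonicity in the noise, and Lemma 6,
$$\mathbb EH(\Phi[b])\le\mathbb EH\big((\Phi[1])_b,b\big)+a\log\frac1b\le\mathbb EH(\Phi[1])+(a-1)\log\frac1b .$$

The difference $H(\Phi[b])-H(\Phi[1])$ is the mutual information per channel use between $N(\Phi[b])$ and the messages of the finitely many points with $bt_i<u_i\le t_i$. These messages are independent, so this is at least the sum of their individual mutual informations. Restoring the deleted interferers can only decrease each term. Thus
$$H(\Phi[b])-H(\Phi[1])\ge\sum_{x\in\Phi[b]\setminus\Phi[1]}I(x,\Phi-x).$$

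By Mecke's formula and Lemma 5, the right side has mean at least
$$\lambda(1-b)\,\mathbb E[V\iota(V,C);\,V\le K].$$
Divide by $1-b$, let $b\uparrow1$, and then let $K\to\infty$. Since $\mathbb E[I_0\mid V,C]=\iota(V,C)$, the theorem follows. ∎

## 8. Fading, channel inversion and threshold scheduling

We can now answer the questions of [1] for arbitrary codes. By Theorem 1, the maximal throughput per unit area at success probability $p$ is
$$\mathcal T(p)=\sup_R\,pR\lambda^*(R,p)=\frac{(a-1)\,p}{A_0(p)}.$$

**No fading.** For links of length $r$ we have $A_0(p)=p\pi r^2$. So, for every $p$,
$$\mathcal T(p)=\frac{\alpha-2}{2\pi r^2}.$$
A strict outage requirement costs no throughput when the rate per link may be chosen small.

**Known direct gain.** Let $S=W$ and $p=\mathbb P(W>t)$. Among events of probability at least $p$, the event $\{W>t\}$ minimizes the integral of $V$. Hence every feasible $\tau$ satisfies
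$$\mathbb E\tau\ge\mathbb E[V;V\le\tau]\ge\mathbb E[V;W>t].$$
Equality holds for $\tau=V\mathbf 1\{W>t\}$. Therefore
$$\mathcal T(p)=\frac{\alpha/2-1}{\kappa(t)}.$$
The corresponding power $\tau^a$ is proportional to $W^{-1}\mathbf 1\{W>t\}$. This is threshold scheduling with channel inversion. The function $\kappa(t)$, which entered [1] through outage bounds, determines the exact Shannon limit. The loss from inversion found in [1] comes from treating interference as noise.

**Unknown direct gain.** Let $S$ be constant and $W=\Psi r^{-\alpha}$. Then $\mathbb E[1/V]=1/(\pi r^2)$. Markov's inequality gives $\mathbb P(V\le\tau)\le\mathbb E\tau/(\pi r^2)$. So unknown fading never increases $\mathcal T$, whatever code is used.

For Rayleigh fading, $\mathbb P(V\le v)=\exp(-(v_0/v)^a)$ with $v_0=\pi r^2\Gamma(1+\delta)$. The ratio $\mathbb P(V\le v)/v$ is largest where this probability equals $e^{-\delta}$, and the distribution function is concave beyond that point. It therefore agrees there with its concave envelope. Jensen's inequality shows that a constant $\tau$ is optimal for $p\ge e^{-\delta}$, which gives
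$$\mathcal T(p)=\frac{\alpha-2}{2\pi r^2}\cdot\frac{p\,(\log(1/p))^\delta}{\Gamma(1+\delta)}\qquad(p\ge e^{-\delta}).$$
At fixed rate, it follows that $\lambda^*(R,1-\epsilon)=O(\epsilon^\delta)$ without side information. With channel inversion, Theorem 3 gives $\lambda^*=\epsilon^{o(1)}$. The gain from inversion is thus unbounded as $\epsilon\to0$.

**Square-root power control.** Suppose $\kappa<\infty$ and put $\bar V=\mathbb E[V\mid S]$. Then
$$\lim_{\epsilon\to0}\epsilon\,A_\infty(1-\epsilon)=\big(\mathbb E\sqrt{\bar V}\big)^2.\tag{14}$$

To prove this we use $\mathbb P(\xi>x)\ge1-e^{-1/x}$ and $x\,\mathbb P(\xi>x)\to1$ as $x\to\infty$ [1, Theorem 2]. For the upper bound, take $\tau=c\sqrt{\bar V}/\epsilon$ with $c>\mathbb E\sqrt{\bar V}$. By dominated convergence, $\mathbb P(\xi V>\tau)/\epsilon\to\mathbb E\sqrt{\bar V}/c<1$. So $\tau$ is feasible for small $\epsilon$, and we let $c\downarrow\mathbb E\sqrt{\bar V}$.

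For the lower bound, any feasible $\tau$ satisfies $\epsilon\ge\mathbb E[1-e^{-V/\tau}]$. Fix $K>1$, and put $B=\{\tau\ge K^2\}$ and $\bar V_K=\mathbb E[\min(V,K)\mid S]$. Then $\mathbb P(B)\to1$ as $\epsilon\to0$, uniformly over feasible $\tau$. Since $1-e^{-x}\ge x(1-x)$, we also have $\epsilon\ge(1-1/K)\,\mathbb E[\bar V_K/\tau;B]$. By Cauchy–Schwarz,
$$\epsilon\,\mathbb E\tau\ge(1-1/K)\Big(\mathbb E\big[\sqrt{\bar V_K};B\big]\Big)^2 .$$
Letting $\epsilon\to0$ and then $K\to\infty$ proves (14).

For $S=W$, the power $\tau^a$ used above is proportional to $W^{-1/2}$. By Theorem 2, the rule of [3] is therefore optimal among all codes and all local policies when $R\to\infty$ and then $\epsilon\to0$. For constant $S$, the same limits recover the formula $\lambda\sim\epsilon e^{-\delta R}/\kappa$ of [1], now as a Shannon limit. Theorem 3 shows that the order of the two limits matters.

## 9. What remains open

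We have not determined $\lambda^*(R,p)$ exactly at a fixed pair $(R,p)$. For fixed $p$ and channel law, Theorems 1 and 2 together with (7) determine it within constant factors, uniformly in $R$:
$$\lambda^*(R,p)\asymp(1+1/R)\,e^{-2R/\alpha}.$$

The converses use the assumption of [1] that transmitters act independently, on knowledge of their own links only. They do not cover carrier sensing, knowledge of node positions, feedback during a codeword, or relaying.

## References

1. S. Weber, J. G. Andrews and N. Jindal, "The effect of fading, channel inversion, and threshold scheduling on ad hoc networks," *IEEE Trans. Inf. Theory* 53 (2007). arXiv:0707.3584.
2. S. Weber, X. Yang, J. G. Andrews and G. de Veciana, "Transmission capacity of wireless ad hoc networks with outage constraints," *IEEE Trans. Inf. Theory* 51 (2005).
3. N. Jindal, S. Weber and J. G. Andrews, "Fractional power control for decentralized wireless networks," *IEEE Trans. Wireless Commun.* 7 (2008). arXiv:0707.0476.
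4. J. Blomer and N. Jindal, "Transmission capacity of wireless ad hoc networks: successive interference cancellation vs. joint detection," *Proc. IEEE ICC*, 2009.
5. F. Baccelli, A. El Gamal and D. Tse, "Interference networks with point-to-point codes," *IEEE Trans. Inf. Theory* 57 (2011). arXiv:1102.2868.
6. X. Zhang and M. Haenggi, "The performance of successive interference cancellation in random wireless networks," *IEEE Trans. Inf. Theory* 60 (2014). arXiv:1402.1557.
7. A. Özgür, O. Lévêque and D. Tse, "Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks," *IEEE Trans. Inf. Theory* 53 (2007).
8. G. Rodolakis, "Information theoretic cut-set bounds on the capacity of Poisson wireless networks," arXiv:1301.6587.
9. S. Artstein, K. Ball, F. Barthe and A. Naor, "Solution of Shannon's problem on the monotonicity of entropy," *J. Amer. Math. Soc.* 17 (2004).
10. M. Madiman and A. Barron, "Generalized entropy power inequalities and monotonicity properties of information," *IEEE Trans. Inf. Theory* 53 (2007). arXiv:cs/0605047.
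11. C. Méasson, A. Montanari, T. Richardson and R. Urbanke, "The generalized area theorem and some of its consequences," *IEEE Trans. Inf. Theory* 55 (2009).
12. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
13. T. Cover and J. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
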